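\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\check{G}}
\newcommand{\g}{\check{\mathfrak{g}}}
\newcommand{\ft}{\check{\mathfrak{t}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dif}{\mathrm{d}}
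\newcommand{\FG}{\nabla_{\check{G}}}
\newcommand{\FGH}{\nabla^{\mathrm{H}}_{\check{G}}}
\newcommand{\FGR}{\nabla^{\mathcal{R}}_{\check{G}}}
\newcommand{\XdR}{\Xi_{\mathrm{dR}}}
\newcommand{\MTM}{\mathrm{MTM}^{\mathrm{int}}}
\newcommand{\Harm}{\mathrm{Harm}_0}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title{\Large Irregular Hodge filtrations of Frenkel--Gross connections via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qin, Sevenheck and Spacek proved that the Frenkel--Gross connection of an almost simple group underlies a unique rescalable integrable mixed twistor $\cD$-module, with irregular Hodge numbers given by the half sum of positive coroots. We give a short proof that is uniform in the group and uses neither the geometric Langlands correspondence nor Fourier transforms. It also determines the underlying $\cR$-module and the irregular Hodge filtration, as conjectured by the same authors.
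\end{abstract}

\tableofcontents

\section{Introduction}

A differential equation with an irregular singularity cannot come from a variation of Hodge structure, but it may still carry a natural Hodge filtration. This idea of Deligne \cite{Del07} has grown into a general theory \cite{ESY17,Sab18,Moc25}, which attaches an irregular Hodge filtration to every rescalable integrable mixed twistor $\cD$-module. For a given equation, one then has to construct such an object and to compute its filtration.

The basic test case is the Bessel operator $(t\partial_t)^{n+1}-t$. Frenkel and Gross \cite{FG09} found its analogue for every almost simple group $\cG$:
\begin{equation}\label{eq:FG}
\FG=\dif+(N+tE)\frac{\dif t}{t}.
\end{equation}
Here $N$ is a sum of root vectors for the negative simple roots, and $E$ is a root vector for the highest root. We regard $\FG$ both as a connection on the trivial $\cG$-bundle over $\Gm$ and as a tensor functor $V\mapsto\FG(V)$ on $\Rep(\cG)$.

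Let $\rho$ be the half sum of positive coroots of $\cG$. For a representation $V$ and $d\in\frac12\Z$, let $V_d\subset V$ be the subspace on which the cocharacter $2\rho$ acts with weight $2d$.

\begin{theorem}\label{thm:main}
Let $\cG$ be an almost simple group over $\C$.
\begin{enumerate}
\item The connection $\FG$ underlies a rescalable integrable mixed twistor $\cD$-module, that is, it lifts to a tensor functor $\FGH\colon\Rep(\cG)\to\MTM_{\mathrm{resc}}(\Gm)$. The lift is unique up to isomorphism, and it is pure of weight $0$.
\item The integrable $\cR$-module of $\FGH(V)$ is the trivial bundle with fibre $V$ on $\C_z\times\Gm$, with the connection
\begin{equation}\label{eq:R}
\FGR=\dif+\frac{N+tE}{z}\Bigl(\frac{\dif t}{t}-h\frac{\dif z}{z}\Bigr)-\rho\,\frac{\dif z}{z},
\end{equation}
where $h$ is the Coxeter number.
\item The irregular Hodge filtration is $F^\alpha_{\mathrm{irr}}\FG(V)=\cO_{\Gm}\otimes\bigoplus_{d\geq\alpha}V_d$. In particular, the irregular Hodge numbers are $h^\alpha_{\mathrm{irr}}=\dim V_\alpha$.
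\end{enumerate}
\end{theorem}

Part (1) and the formula for $h^\alpha_{\mathrm{irr}}$ form the main theorem of Qin, Sevenheck and Spacek \cite[Thm.~1.1]{QSS}. The remaining assertions are their Conjecture~6.2.\footnote{In \cite[\S6]{QSS} the last term of \eqref{eq:R} has the opposite sign, and the relation $[N,\rho]=-N$ is used. With our conventions $[\rho,N]=-N$, and flatness forces the sign in \eqref{eq:R}.} They wrote down the connection \eqref{eq:R} and observed that identifying it with the $\cR$-module would give the Hodge numbers, as in \cite{CDS21}. We show that this identification can be made directly, and that it also gives the existence of $\FGH$.

\paragraph{The geometric proof.}
In \cite{QSS}, the functor $\FGH$ is constructed from the Hecke eigensheaves of \cite{HNY13}, using the geometric Satake equivalence and Zhu's comparison theorem \cite{Zhu17}. The Hodge numbers are computed by Fourier transformation, mixed Hodge modules and a filtered stationary phase formula. That computation needs Jordan blocks of distinct sizes, which are obtained from the lists of differential Galois groups and of exponents. We use none of these tools. Beyond the formalism needed to state the theorem, our only deep input is wild nonabelian Hodge theory on a curve (Theorem~\ref{thm:Mochizuki}), on which the uniqueness proof in \cite{QSS} also rests.

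\paragraph{Harmonic bundles and rigidity.}
The closest precedent for our method is Mochizuki's work \cite{Moc13} on the Toda equations studied by Guest and Lin \cite{GL14}. For cyclic Higgs fields in the standard representation of type $A$, he derives integrability from the symmetry of the harmonic metric. He then identifies the flat family by means of a limit mixed twistor structure. The idea of obtaining Hodge structures from rigidity through a circle action is due to Simpson \cite{Sim92}. Sabbah \cite[Thm.~0.7]{Sab18} treats irregular connections that are rigid as vector bundles with connection, which $\FG(V)$ in general is not.

Our Proposition~\ref{prop:rigidity} is a version in families, including the Higgs fibre, of the physical rigidity of $\FG$ proved in \cite{Yi22,HJ}. We prove it by an elementary argument with coweights, similar in spirit to the determination of the relevant orbits in \cite{HNY13}. Moduli of $z$-connections with poles of this kind are studied in \cite{BBMY,JY23}.

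\paragraph{Idea of the proof of Theorem~\ref{thm:main}.}
Since $\FG$ is semisimple, it comes from a harmonic bundle. It is therefore the fibre at $z=1$ of a family of $z$-connections with known polar behaviour. Grothendieck's splitting theorem leaves only one such family, namely $zt\partial_t+N+tE$. This family is homogeneous under $(z,t)\mapsto(az,a^ht)$. Homogeneity for $|a|=1$ gives integrability. Homogeneity for arbitrary $a$ turns rescaling of $z$ into a pull-back in $t$, which gives rescalability and the filtration.

\paragraph{Plan of the paper.}
Section~\ref{sec:FG} proves the rigidity statement and involves no Hodge theory. Section~\ref{sec:Hodge} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:examples} gives two examples.

\paragraph{Simple groups.}
Fix a maximal torus and a Borel subgroup $\check T\subset\check B=\check T\check U$, and let $Z$ be the centre of $\cG$. Gothic letters denote Lie algebras. The simple roots of $\cG$ are $\alpha_1,\dots,\alpha_r$ and the highest root is $\theta$, so that $\alpha_i(\rho)=1$ and $\theta(\rho)=h-1$. Thus $\g=\bigoplus_{|j|<h}\g_j$, with $\g_0=\ft$ and $\g_{h-1}=\C E$. We write $N=\sum_iN_i$, where $N_i$ spans the root space of $-\alpha_i$. In an expression such as $a^\rho$, a square root of $a$ is understood to be chosen.

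\paragraph{Connections.}
A frame is a trivialization of a $\cG$-bundle. Passing from a frame $e$ to $eg$ changes a connection form $\Omega$ into $\Ad(g^{-1})\Omega+g^{-1}\dif g$. A \emph{$z$-connection} is given in each frame by an operator $zt\partial_t+A$, with $A$ taking values in $\g$ and changing into $\Ad(g^{-1})A+zg^{-1}t\partial_tg$. Connections on $\Gm$ and their morphisms are algebraic.

\section{Frenkel--Gross connections}\label{sec:FG}

We record the homogeneity of $\FG$ in Section~\ref{sec:hom} and use it in Section~\ref{sec:irr} to find the formal type and the automorphisms of $\FG$. These facts are essentially in \cite{FG09}; we include proofs that avoid case distinctions. The rigidity statement follows in Section~\ref{sec:rig}.

\subsection{Homogeneity properties}\label{sec:hom}

Since $N\in\g_{-1}$ and $E\in\g_{h-1}$, we have
\begin{equation}\label{eq:hom}
\Ad(a^{-\rho})(N+a^htE)=a\,(N+tE)\qquad(a\in\C^*).
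\end{equation}
Put
\[
X=N+E,\qquad \zeta=e^{2\pi i/h},\qquad \sigma=\exp(2\pi i\rho/h)\in\check T .
\]
The operator $\Ad\sigma$ acts on $\g_j$ by $\zeta^j$. Its fixed space is $\ft$, and its $\zeta^{-1}$-eigenspace is spanned by $N_1,\dots,N_r,E$. We use the following classical results of Kostant \cite{Kos59,Kos78}.
\begin{itemize}
\item The element $X$ is regular semisimple, so its centralizer is a maximal torus $\check T_X$.
\item A semisimple element of $\cG$ that centralizes $N$ lies in $Z$.
\item The map $u\mapsto\Ad(u)N$ is an isomorphism from $\check U$ onto the variety of nilpotent elements of $N+\check{\mathfrak b}$.
\end{itemize}

\begin{lemma}\label{lem:cyclic}\leavevmode
\begin{enumerate}
\item The operator $\Ad\sigma$ preserves $\ft_X$ and has no nonzero fixed vector in it.
\item If $Y$ is conjugate to $X$ and $\Ad(g)Y=\zeta^{-1}Y$, then $g$ is conjugate to $\sigma$.
\item If $N+cE$ is conjugate to $X$, then $c=1$.
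\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Ad(\sigma)X=\zeta^{-1}X$. An element of $\ft$ that commutes with $X$ is killed by all simple roots, so it is zero.

(2) We may assume $Y=X$, so that $g\in\check T_X\sigma$. By (1), the endomorphism $x\mapsto x\sigma x^{-1}\sigma^{-1}$ of $\check T_X$ is surjective. Hence $g=x\sigma x^{-1}$ for some $x$.

(3) As $X$ is not nilpotent, some basic invariant polynomial $p$ has $p(X)\neq0$. Its degree is at most $h$, and it is divisible by $h$ because $X$ is conjugate to $\zeta^{-1}X$. So $\deg p=h$, and \eqref{eq:hom} gives $p(N+cE)=c\,p(X)$.
\end{proof}

\subsection{Formal type and automorphisms}\label{sec:irr}

At $0$, the connection $\FG$ is logarithmic with nilpotent residue $N$. Near $\infty$ put $s=t^{1/h}$. By \eqref{eq:hom}, the change of frame $s^\rho$ turns $\FG$ into
\begin{equation}\label{eq:infty}
\dif+\Bigl(sX+\frac{\rho}{h}\Bigr)\frac{\dif t}{t}.
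\end{equation}

\begin{lemma}\label{lem:formal}
Over $\C((t^{-1/2h}))$, the connection $\FG$ is isomorphic to $\dif+hX\dif s$.
\end{lemma}

\begin{proof}
Since $X$ is regular semisimple, the usual formal diagonalization transforms \eqref{eq:infty} into $\dif+(sX+\Lambda)\dif t/t$, where $\Lambda$ is the projection of $\rho/h$ to $\ft_X$ along $[X,\g]$. This projection commutes with $\Ad\sigma$, which fixes $\rho$. So $\Lambda=0$ by Lemma~\ref{lem:cyclic}(1).
\end{proof}

\begin{lemma}\label{lem:irreducible}\leavevmode
\begin{enumerate}
\item The connection $\FG$ has no horizontal reduction to a proper parabolic subgroup, and every $\FG(V)$ is semisimple.
\item For fixed $z\neq0$, every automorphism of the $z$-connection $zt\partial_t+N+tE$ on the trivial $\cG$-bundle over $\Gm$ is a constant in $Z$. In particular, its adjoint bundle has no nonzero horizontal section.
\end{enumerate}
\end{lemma}

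\begin{proof}
(1) A horizontal reduction gives a horizontal family $\fq(t)$ of parabolic subalgebras. Flag varieties are complete, so $\Ad(s^{-\rho})\fq(s^h)$ tends to a parabolic subalgebra $\fq_\infty$ as $s\to\infty$. Replacing $s$ by $\zeta s$ shows that $\sigma$ normalizes $\fq_\infty$. Since $\sigma$ is a regular element of $\check T$, this gives $\ft\subset\fq_\infty$. The leading term $X$ of \eqref{eq:infty} also normalizes $\fq_\infty$, so $X\in\fq_\infty$. Hence $\fq_\infty$ contains the root components $N_1,\dots,N_r,E$ of $X$. These generate $\g$, so the reduction is not proper.

Thus the differential Galois group $\Gamma\subset\cG$ lies in no proper parabolic subgroup. Such a group is reductive \cite{BT71}, which proves semisimplicity.

(2) By \eqref{eq:hom}, the change of frame $z^\rho$ and the substitution $t\mapsto z^ht$ reduce us to $z=1$. The automorphism group is the centralizer of $\Gamma$. It is reductive, and it contains no nontrivial torus because $\Gamma$ lies in no proper Levi subgroup. So it is finite.

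An automorphism $g(t)$ preserves Deligne's canonical extension at $0$. Hence $g(0)$ is defined and centralizes $N$. It has finite order, so it lies in $Z$. The conjugacy class of $g(t)$ is constant, again because $g$ has finite order. Therefore $g(t)=g(0)$.
\end{proof}

\subsection{Rigidity in families}\label{sec:rig}

Let $\mathbf P$ be the projective $t$-line with an orbifold point of order $2h$ at $\infty$. A bundle on $\mathbf P$ is a bundle on $\mathbb A^1_t$ together with a Galois-equivariant extension across $\infty$ of its pull-back to the line with coordinate $t^{1/2h}=s^{1/2}$. If $2\mu$ is a cocharacter of $\check T$, let $\cP_\mu$ be the $\cG$-bundle that has a frame $e$ over $\mathbb A^1$ for which $es^\mu$ extends to a frame at $\infty$.

Every $\cG$-bundle on $\mathbf P$ reduces to $\check T$, and so is isomorphic to some $\cP_\mu$. This is Grothendieck's theorem, in the orbifold form of \cite[Variation~2]{MT16}. The rational triviality assumed there is automatic over $\C$.

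\begin{proposition}\label{prop:rigidity}
Assume that $\cG$ is simply connected. Let $\cP$ be a holomorphic $\cG$-bundle on $\C_z\times\mathbf P$ with a $z$-connection $zt\partial_t+A$ such that, in local frames of $\cP$,
\begin{itemize}
\item[\textup{(i)}] $A$ is holomorphic for $t\neq\infty$, and its values at $t=0$ are nilpotent;
\item[\textup{(ii)}] $s^{-1}A$ is holomorphic near $t=\infty$, and its values at $t=\infty$ are conjugate to $X$.
\end{itemize}
Then $\cP$ has a frame $e$ over $\C_z\times\mathbb A^1$ in which $A=N+tE$, and such that $es^\rho$ extends to a frame along $t=\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: every fibre is isomorphic to $\cP_\rho$.}
Fix $z\in\C$, identify $\cP|_{\{z\}\times\mathbf P}$ with some $\cP_\mu$, and write $A=\sum_{k\geq0}A_kt^k$ in the frame $e$. Passing to the frame $es^\mu$ adds the constant $z\mu/h$, and a component of $A_k$ of $\ad\mu$-weight $j$ now has coefficient $s^{hk-j}$. So (ii) gives
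\begin{equation}\label{eq:weights}
\text{all $\ad\mu$-weights occurring in $A_k$ are at least $hk-1$.}
\end{equation}
Moreover, the value $Y$ of $s^{-1}A$ at $\infty$ is the sum over $k\geq0$ of the components of $A_k$ of weight exactly $hk-1$.

It follows that $\exp(2\pi i\mu/h)$ multiplies $Y$ by $\zeta^{-1}$. By Lemma~\ref{lem:cyclic}(2), this element of $\check T$ is conjugate to $\sigma$. After applying an element of the Weyl group, we may assume that it equals $\sigma$. Then $\mu=\rho-h\nu$ with $\nu$ in the coroot lattice, and $Y$ is a linear combination of $N_1,\dots,N_r,E$.

No coefficient in this combination vanishes. Indeed, any $r$ of the roots $-\alpha_1,\dots,-\alpha_r,\theta$ are linearly independent, so $Y$ would otherwise be nilpotent. As all weights of $Y$ are at least $-1$, we get $-\alpha_i(\mu)\geq-1$ and $\theta(\mu)\geq-1$, that is,
\[
\alpha_i(\nu)\geq0\quad(1\leq i\leq r),\qquad\theta(\nu)\leq1 .
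\]
So $\nu$ is zero or minuscule. The coroot lattice contains no nonzero minuscule coweight, hence $\mu=\rho$.

\emph{Step 2: the normal form, locally in $z$.}
The direct image of $\ad\cP_\rho$ on $\mathbb P^1$ is $\bigoplus_j\g_j\otimes\cO(\lfloor j/h\rfloor)$. Only $\cO$ and $\cO(-1)$ occur, so $H^1(\mathbf P,\ad\cP_\rho)=0$ and $\cP_\rho$ has no nontrivial deformations. Thus every point of $\C_z$ lies in a disc $\Delta$ over which $\cP\cong\Delta\times\cP_\rho$. By Step~1 and \eqref{eq:weights}, in the resulting frame
\[
A=\sum_ic_i(z)N_i+b(z)+c_0(z)\,tE,
\]
where $b\colon\Delta\to\check{\mathfrak b}$ and $c_0,\dots,c_r\colon\Delta\to\C^*$ are holomorphic.

We may still change the frame by a holomorphic map $g\colon\Delta\to\check B$, since $s^{-\rho}gs^\rho$ is regular at $\infty$. Using $\check T$, we arrange that $c_1=\dots=c_r=1$. Then $N+b(z)$ is nilpotent by (i). Using $\check U$, which fixes $E$, we arrange that $b=0$. Now $Y=N+c_0E$, so $c_0=1$ by Lemma~\ref{lem:cyclic}(3).

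\emph{Step 3: gluing.}
By Lemma~\ref{lem:irreducible}(2), the local frames with the required properties form a $Z$-torsor over $\C_z$. It has a global section because $\C_z$ is simply connected.
\end{proof}

\section{The irregular Hodge filtration of Frenkel--Gross connections}\label{sec:Hodge}

Section~\ref{sec:recall} states the general results that we use. We construct $\FGH$ in Section~\ref{sec:construction}. In Section~\ref{sec:filtration} we compute its rescaling and complete the proof of Theorem~\ref{thm:main}.

\subsection{Recollections on twistor \texorpdfstring{$\cD$}{D}-modules}\label{sec:recall}

We use algebraic mixed twistor $\cD$-modules with complex coefficients \cite{Moc15}; for real structures see Remark~\ref{rem:real}. The de Rham functor $\XdR$ is restriction to $z=1$. Weights and Hodge indices are normalized to be $0$ on the unit object.

\paragraph{Harmonic bundles.}
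A \emph{wild harmonic bundle} on $\Gm$ is a $C^\infty$ bundle $H$ with a family of flat connections
\[
D+z^{-1}\vartheta+z\vartheta^\dagger\qquad(z\in\C^*),
\]
where $\vartheta$ has type $(1,0)$ and its characteristic polynomial is meromorphic at $0$ and $\infty$. It is required to admit a \emph{polarization}, that is, a Hermitian metric for which $D$ is unitary and $\vartheta^\dagger$ is adjoint to $\vartheta$. Morphisms are bundle maps that commute with $D$, $\vartheta$ and $\vartheta^\dagger$. These objects are the smooth polarizable pure twistor $\cD$-modules of weight $0$ on $\Gm$ \cite[Ch.~19]{Moc11}.

The $\cR$-module $\cM$ of $H$ is the prolongation of this family that is called $\mathcal{QE}$ in \cite[\S11.1]{Moc11}. It is a meromorphic bundle on $\C_z\times\mathbb P^1$, with poles along $t=0,\infty$, equipped with a $z$-connection. For $|z|=1$, a polarization gives a nondegenerate sesquilinear pairing $C$ between the fibres at $(z,t)$ and $(-z,t)$, which is horizontal in $t$. The corresponding $\cR$-triple is $(\cM,\cM,C)$.

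The formation of $\cM$ is compatible with tensor products and with automorphisms of $\Gm$. At a given $z\neq0$, the prolongation depends only on the flat connection, the metric and $|z|$ \cite[Thm.~11.1.2]{Moc11}. So for $|a|=1$, replacing $(\vartheta,\vartheta^\dagger)$ by $(a^{-1}\vartheta,a\vartheta^\dagger)$ pulls $\cM$ back by $z\mapsto az$.

Let $\Harm$ be the tensor category of wild harmonic bundles on $\Gm$ for which the eigenvalues of $\vartheta$, viewed as multivalued one-forms, have no residue at $0$ or $\infty$.

\begin{theorem}[{\cite[Thms.~19.4.1 and~11.1.2]{Moc11}; see also \cite{Sab99,BB04}}]\label{thm:Mochizuki}\leavevmode
\begin{enumerate}
\item The functor $\XdR$ is a tensor equivalence from $\Harm$ to the category of semisimple connections on $\Gm$ whose formal monodromies at $0$ and $\infty$ have eigenvalues of absolute value $1$.
\item Let $H\in\Harm$, and let $y$ be a root of a local coordinate at $0$ or $\infty$. Suppose that, over $\C((y))$,
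\[
\XdR(H)\cong\bigoplus\nolimits_{\fa\in y^{-1}\C[y^{-1}]}(\cO,\dif+\dif\fa)\otimes R_\fa ,
\]
where each $R_\fa$ is regular with unipotent monodromy. Then the pull-back of $\cM$ has a locally free lattice $\cL$ along $\C_z\times\{y=0\}$ whose formal completion splits as $\bigoplus_\fa\widehat\cL_\fa$. Here $\widehat\cL_\fa$ has the same rank as $R_\fa$, and the $z$-connection minus $\dif\fa$ is logarithmic on it with nilpotent residue.
\end{enumerate}
\end{theorem}

To match this with the cited statements, let $(b,\beta)$ be a point of the KMS spectrum, so that $b$ is a parabolic weight and $\beta$ is the residue of an eigenvalue of $\vartheta$. At $z$ it contributes the parabolic weight $b+2\operatorname{Re}(z\bar\beta)$ and the residue eigenvalue $\beta-bz-\bar\beta z^2$. Mochizuki's equivalence concerns the objects with all $\beta\in i\mathbb R$. Among these, the monodromy condition in (1) says that $\beta=0$. In (2) we also have $b\in\Z$ on the cover, and $\cL$ is the lattice $\mathcal Q_0\mathcal E$.

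For each $z\neq0$, the lattice $\cL$ restricts to the Deligne--Malgrange lattice, and this determines it. Hence it is functorial, Galois-equivariant and compatible with tensor products.

\paragraph{Integrability.}
An \emph{integrable structure} on $H$ extends the connection of $\cM$ in the $t$-direction to a flat connection in $(z,t)$. One requires that $z^2\partial_z$ preserve $\cM$ and that, for some polarization, $C$ be horizontal along the circle $|z|=1$ as well \cite[Ch.~7]{Sab05}. The minimal extension to $\mathbb P^1$ inherits this structure, since it is built from Kashiwara--Malgrange filtrations and these are stable under $z^2\partial_z$. The following well-known fact is needed only for uniqueness.

\begin{lemma}\label{lem:residue}
Let $\cT$ be an integrable pure twistor $\cD$-module of weight $0$ on $\Gm$. If $\XdR(\cT)$ is a connection, then $\cT$ belongs to $\Harm$.
\end{lemma}

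\begin{proof}
On a Zariski open set, $\cT$ is a harmonic bundle. Write its connection as $\dif+z^{-1}A\,\dif t+z^{-2}B\,\dif z$, with $A=\sum_{i\geq0} A_iz^i$ and $B=\sum_{i\geq0} B_iz^i$. Flatness gives
\[
[A_0,B_0]=0,\qquad \partial_tB_0+A_0+[A_0,B_1]+[A_1,B_0]=0 .
\]
Take traces against the projectors onto the joint generalized eigenspaces of $A_0$ and $B_0$. This shows that the eigenvalues of $\vartheta=A_0\dif t$ are the differentials of the eigenvalues of $-B_0$. The latter are algebraic functions, so all residues $\beta$ vanish. Thus $\cT$ is the object that Mochizuki's equivalence attaches to $\XdR(\cT)$. In particular, it is smooth on $\Gm$.
\end{proof}

\paragraph{Rescaling.}
We follow \cite[Cor.~1.6 and \S11.4]{Moc25}; see also \cite{Sab18}. Let ${}^\tau\!\cM$ be the pull-back of an integrable $\cR$-module $\cM$ under $(z,\tau,t)\mapsto(z/\tau,t)$. An object $\cT\in\MTM(\Gm)$ is \emph{rescalable} if it is the restriction to $\tau=1$ of an object of $\MTM(\mathbb G_{m,\tau}\times\Gm)$ whose $\cR$-modules are the rescalings of those of $\cT$.

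That object is algebraic, so it gives ${}^\tau\!\cM$ a meromorphic structure along $\tau=0$. Let $U^\bullet$ be the Kashiwara--Malgrange filtration there, indexed so that $z\tau\partial_\tau-\gamma z$ is nilpotent on $\mathrm{gr}_U^\gamma$. The restriction of ${}^\tau\!\cM$ to $\tau=z$ is the analytification of $\XdR(\cT)[z^{\pm1}]$. The irregular Hodge filtration is defined by requiring $U^\gamma|_{\tau=z}$ to be the analytification of
\begin{equation}\label{eq:Rees}
\bigoplus_{p\in\Z}z^{-p}\,F_{\mathrm{irr}}^{\gamma+p}\,\XdR(\cT).
\end{equation}

\subsection{The integrable twistor \texorpdfstring{$\cD$}{D}-module attached to \texorpdfstring{$\FG$}{the connection}}\label{sec:construction}

By Lemmas~\ref{lem:formal} and~\ref{lem:irreducible}(1), Theorem~\ref{thm:Mochizuki}(1) applies to every $\FG(V)$. So $\FG$ lifts to a tensor functor $H\colon\Rep(\cG)\to\Harm$. Let $\cM(V)$ be the $\cR$-module of $H(V)$.

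\begin{proposition}\label{prop:Rmodule}
The tensor functor $\cM$ has a frame $e$, meromorphic along $t=0,\infty$, in which the $z$-connection is $zt\partial_t+N+tE$. At $z=1$ it is the standard frame of $\FG$.
\end{proposition}

\begin{proof}
The functor $H$ is the restriction of the corresponding functor for the universal cover of $\cG$, so we may assume that $\cG$ is simply connected. Apply Theorem~\ref{thm:Mochizuki}(2) with $y=t$ at $0$ and with $y=t^{-1/2h}$ at $\infty$. The lattices define a tensor functor from $\Rep(\cG)$ to vector bundles on $\C_z\times\mathbf P$. This is a $\cG$-bundle with a $z$-connection, and it satisfies condition (i) of Proposition~\ref{prop:rigidity}.

By Lemma~\ref{lem:formal}, the exponential factors at $\infty$ are $\fa=h\xi s$, where $\xi$ runs over the eigenvalues of $X$ on $V$. Since $t\partial_t\fa=\xi s$, the matrix $s^{-1}A$ is holomorphic at $\infty$, and its values there have the same characteristic polynomial as $X$ in every representation. As $X$ is regular semisimple, they are conjugate to $X$. This is condition (ii).

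Proposition~\ref{prop:rigidity} now provides the frame. At $z=1$ it differs from the standard one by an element of $Z$, by Lemma~\ref{lem:irreducible}(2), and we correct it by this constant.
\end{proof}

\begin{proposition}\label{prop:integrable}
In the frame $e$, the connection $\FGR$ is an integrable structure on $H(V)$ for every $V$.
\end{proposition}

\begin{proof}
By \eqref{eq:hom}, the change of frame $z^\rho$ turns $\FGR$ into the pull-back of $\FG$ under $(z,t)\mapsto t/z^h$. So $\FGR$ is flat, and by \eqref{eq:R} the operator $z^2\partial_z$ preserves $\cM(V)$. It remains to find a polarization with horizontal pairing.

Let $a=e^{i\varphi}$ with $\varphi\in\mathbb R/4\pi\Z$, so that $a^\rho$ is defined, and put $r_a(z,t)=(az,a^ht)$. By \eqref{eq:hom}, the rule $e\mapsto(r_a^*e)\,a^\rho$ is an isomorphism of tensor functors
\[
\phi_a\colon\cM\longrightarrow r_a^*\cM
\]
that respects the $z$-connections. It is the parallel transport of $\FGR$ along the orbits of the maps $r_a$, because the connection form in \eqref{eq:R} takes the value $-\rho$ on $z\partial_z+ht\partial_t$.

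Now $r_a^*\cM$ comes from a tensor functor $H_a\colon\Rep(\cG)\to\Harm$, obtained from $H$ by rotating $t$ and multiplying $\vartheta$ by $a^{-1}$. By Theorem~\ref{thm:Mochizuki}(1), the isomorphism $\phi_a|_{z=1}$ lifts to a tensor isomorphism $\psi_a\colon H\to H_a$. On $\cR$-modules, $\phi_a^{-1}\psi_a$ is a constant in $Z$ by Lemma~\ref{lem:irreducible}(2), and it equals $1$ at $z=1$. So $\psi_a$ induces $\phi_a$.

Restricting $\phi_a$ to $z=0$, we see that the maps $\psi_a$ form a smooth action of the circle on the bundle $H(V)$. This action preserves the set of polarizations. That set is convex, so averaging gives an invariant polarization. Its pairing $C$ is invariant under $\phi_a$, hence horizontal along the orbits. It is also horizontal in $t$, and these directions together span the tangent spaces of $\{|z|=1\}\times\Gm$.
\end{proof}

The connection form of $\FGR$ takes values in $\g$, so these integrable structures are functorial and compatible with tensor products. We obtain a tensor functor
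\[
\FGH=(H,\FGR)\colon\Rep(\cG)\longrightarrow\MTM(\Gm),
\]
which lifts $\FG$ and is pure of weight $0$.

\subsection{The irregular Hodge numbers of \texorpdfstring{$\FG$}{the connection}}\label{sec:filtration}

\begin{proposition}\label{prop:rescaling}
Every $\FGH(V)$ is rescalable, and $F^\alpha_{\mathrm{irr}}\FG(V)=\cO_{\Gm}\otimes\bigoplus_{d\geq\alpha}V_d$.
\end{proposition}

\begin{proof}
We may assume that $V$ is irreducible. Then the eigenvalues of $\rho$ on $V$ lie in $\varepsilon+\Z$ for a single $\varepsilon\in\{0,\frac12\}$, so $f=e\,\tau^{\varepsilon-\rho}$ is a single-valued trivialization of ${}^\tau\!\cM(V)$. Put $m(\tau,t)=\tau^ht$. Replacing $z$ by $z/\tau$ in \eqref{eq:R} and using \eqref{eq:hom}, we find that the connection in this trivialization is
\begin{equation}\label{eq:rescaled}
\dif+\frac{N+mE}{z}\Bigl(\frac{\dif m}{m}-h\frac{\dif z}{z}\Bigr)-\rho\,\frac{\dif z}{z}+\varepsilon\,\frac{\dif\tau}{\tau}.
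\end{equation}
This is the $\cR$-module of $m^*\FGH(V)\otimes\mathcal K$, where $\mathcal K$ is the unitary rank one connection $\dif+\varepsilon\,\dif\tau/\tau$ of Hodge type $(0,0)$. The map $m$ is smooth, so this object lies in $\MTM(\mathbb G_{m,\tau}\times\Gm)$. It restricts to $\FGH(V)$ at $\tau=1$. Hence $\FGH(V)$ is rescalable, and $f$ is a meromorphic trivialization along $\tau=0$.

By \eqref{eq:rescaled}, the operator $z\tau\partial_\tau$ preserves the lattice spanned by $\tau^kf$ for each $k\in\Z$, and its residue there is $(k+\varepsilon)z+hN$. Since $N$ is nilpotent, these lattices form the Kashiwara--Malgrange filtration. In terms of $e$,
\[
U^\gamma=\bigoplus_d\tau^{\lceil\gamma-d\rceil}\,\cO\otimes V_d .
\]
A nonzero space $z^{-p}V_d$ therefore lies in $U^\gamma|_{\tau=z}$ exactly when $d\geq\gamma+p$. Comparison with \eqref{eq:Rees} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
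Propositions~\ref{prop:Rmodule}--\ref{prop:rescaling} prove everything except uniqueness. Let $\cT\colon\Rep(\cG)\to\MTM(\Gm)$ be any tensor functor lifting $\FG$.

The weight filtration of $\cT$ induces an exact tensor filtration of $\FG$ by subconnections. On each fibre it is split by a cocharacter of $\cG$ \cite[IV.2]{Saa72}, and its stabilizers form a horizontal parabolic reduction. By Lemma~\ref{lem:irreducible}(1) the cocharacter is central, hence trivial. So $\cT$ is pure of weight $0$.

By Lemma~\ref{lem:residue} and Theorem~\ref{thm:Mochizuki}(1), we may now identify $\cT$ with $H$ as a lift of $\FG$ to $\Harm$. This gives two actions of $z^2\partial_z$ on $\cM$. Their difference is $\cO$-linear, natural in $V$, a derivation for tensor products, and commutes with the $z$-connection. It is therefore a section of $\cM(\g)$ that is horizontal in $t$, and it vanishes by Lemma~\ref{lem:irreducible}(2). The action on the other module of each $\cR$-triple is determined by this one through the nondegenerate pairing. Hence $\cT\cong\FGH$.
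\end{proof}

By uniqueness, $\FGH$ is also the object constructed geometrically in \cite{QSS}.

\begin{remark}\label{rem:real}
We have used complex coefficients because $\Rep(\cG)$ is $\C$-linear, but each $\FGH(V)$ admits a real structure. To see this, take $\cG$ simply connected, and let $\overline V\cong V$ be the conjugate of $V$ with respect to the split real form. Conjugation of harmonic bundles preserves integrability and the eigenvalues of $\vartheta$, and it changes the sign of the parabolic weights. The proof of Proposition~\ref{prop:Rmodule} thus shows that $V\mapsto\overline{\FGH(\overline V)}$ is another lift of $\FG$. It is therefore isomorphic to $\FGH$.

For irreducible $V$ we obtain an antilinear automorphism $\kappa$ of $\FGH(V)$. Its square comes from $Z$, so it is a root of unity. On the local system at $z=1$, the map $\kappa$ preserves the image of the highest nonzero power of the logarithm of the monodromy. This image is a line, because the highest weight of $V$ has multiplicity one. Hence $\kappa^2>0$, and so $\kappa^2=1$.
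\end{remark}

\section{Examples}\label{sec:examples}

For the standard representation of $\mathrm{SL}_{n+1}$, which gives the Bessel connection, the irregular Hodge filtration is the complete flag fixed by $\check B$. It jumps at $-\frac n2,-\frac n2+1,\dots,\frac n2$. Up to a shift, this agrees with \cite{CDS21}.

For the adjoint representation of any $\cG$, we get $F^0_{\mathrm{irr}}=\cO_{\Gm}\otimes\check{\mathfrak b}$. Thus the irregular Hodge filtration is the oper structure of $\FG$. Here $h^0_{\mathrm{irr}}=r$, and for each integer $j\geq1$ the numbers $h^{\pm j}_{\mathrm{irr}}$ count the positive roots of height $j$.

\end{document}
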